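# The Secrecy Function of a Stable Isodual Lattice

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $L$ be a Euclidean lattice of rank $n$ and covolume 1. Put $\theta_L(t)=\sum_{v\in L}e^{-\pi t|v|^2}$ and write $\theta=\theta_{\mathbf Z}$. The quotient
$$\Xi_L(t)=\theta(t)^n/\theta_L(t),\qquad t>0,$$
is the *secrecy function* of $L$. Its maximum is used to rate $L$ as a code for the Gaussian wiretap channel. If $L$ is *isodual*, that is, isometric to its dual, then Poisson summation gives $\Xi_L(t)=\Xi_L(1/t)$.

Belfiore and Solé [BS] conjectured that for integral unimodular lattices the maximum lies at the symmetry point $t=1$. This has been verified in many cases; see [EH]. The conjecture was extended to lattices similar to their duals in [OSB] and to formally unimodular lattices in [BLY]. In that generality it is false. Ernvall-Hytönen and Sethuraman [ES] gave the counterexample $\mathbf Z\oplus\sqrt2\,\mathbf Z\oplus2\mathbf Z$, and Bollauf and Lin [BL] found further isodual ones.

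The example of [ES] is a poor lattice: at covolume 1 it has a vector of length less than 1. One may ask whether the conjecture survives for isodual lattices that are good in one of the two usual senses. The first is that the minimum, the least squared length of a non-zero vector, is proportional to the rank. The second is that $L$ is *stable*: it has covolume 1 and every sublattice has covolume at least 1. Unimodular lattices are stable. Moreover, stability alone is expected to imply the companion inequality $\Xi_L\ge1$, which is the sharp reverse Minkowski conjecture [RS]; see [LRR], [Ko] and [SDS] for recent work.

In this paper we show that the answer is negative even when both conditions are imposed. For every $\tau>1$ we construct, in all large even ranks $n$, stable isodual lattices with minimum at least $cn$ whose secrecy function has its maximum near $\tau$. This maximum exceeds the value at the symmetry point by a factor exponential in $n$. We also give stable counterexamples that are 2-modular. The original conjecture for integral unimodular lattices is not decided here.

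In section 2 we fix notation. Section 3 establishes a property of the theta function of $\mathbf Z$, and section 4 bounds the number of sublattices of $\mathbf Z^n$. We study a random lattice in section 5 and deduce the main theorem in section 6. Section 7 treats 2-modular lattices, and section 8 explains why the construction does not reach the unimodular case.

## 2. Stable Lattices

For a lattice $L$ of rank $n$ we put $h_L(x)=\log\theta_L(e^x)$, and we write $h=h_{\mathbf Z}$. This is the invariant $h^0$ of [GS], evaluated on the rescalings of $L$. We use Poisson summation in the Riemann–Roch form given there:
$$h_L(x)-h_{L^*}(-x)=-\log\operatorname{covol}(L)-nx/2.\tag{1}$$
In particular $h(-x)=h(x)+x/2$.

If $V$ is a subspace spanned by vectors of $L$, then
$$\operatorname{covol}(L^*\cap V^\perp)=\operatorname{covol}(L\cap V)/\operatorname{covol}(L).\tag{2}$$
Hence the dual of a stable lattice is stable.

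We give quotient lattices the metric obtained by orthogonal projection. A lattice that has a filtration with stable successive quotients is itself stable. Indeed, the covolume of a sublattice is the product of the covolumes of its graded pieces. In particular, if $N$ is stable, then $N\oplus N^*$ is stable and isodual.

We need the canonical filtration of Stuhler [St] and Grayson [Gr]. Every lattice has a unique filtration $0=L_0\subset\dots\subset L_r=L$ by primitive sublattices with the following two properties. Each $L_i/L_{i-1}$ is a rescaled stable lattice, and the slopes
$$\mu_i=\frac{\log\operatorname{covol}(L_i/L_{i-1})}{\operatorname{rank}(L_i/L_{i-1})}$$
are strictly increasing. By uniqueness, the $L_i$ are preserved by all isometries of $L$.

## 3. The Theta Function of Z

The convexity of $h$ is known; see [FS]. We need a little more.

**Proposition 1.** *The function $h''$ is even and positive, and it is strictly decreasing on $[0,\infty)$.*

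**Proof.** Evenness follows from (1), so $h'''(0)=0$. Put $y=\pi e^x$ and $q=e^{-y}$. Jacobi's product formula gives
$$h(x)=\sum_{m\ \mathrm{odd}}\frac2m\,\frac{q^m}{1+q^m}=\sum_{k\ge1}c_ke^{-ky}.$$
Here $c_k$ has sign $(-1)^{k-1}$ and $|c_k|\le2k$. The first values are $c_1=2$, $c_2=-2$ and $c_3=8/3$. Differentiating, we find
$$h'''(x)=-\sum_kc_kP(ky)e^{-ky},\qquad h''''(x)=\sum_kc_kQ(ky)e^{-ky},$$
where $P(z)=z^3-3z^2+z$ and $Q(z)=z^4-6z^3+7z^2-z$.

Suppose that $\pi\le y\le4$. The cubic $Q(y)/y$ is convex on this interval and at most $-5$ at its ends, so $Q(y)\le-5y$. The terms of $h''''$ with even $k$ are negative, because $Q(z)>0$ for $z\ge6$. For $z\ge7$ we have $Q(z)\le z^4-5z^3$, and in particular $Q(3y)\le\frac7{12}(3y)^4$. Therefore
$$\frac{h''''(x)}{ye^{-y}}\le-10+126\,y^3e^{-2y}+2\sum_{k\ge5}k^5y^3e^{-(k-1)y}<-10+7.3+0.8<0.$$
It follows that $h'''(x)<0$ for $\pi<y\le4$.

Suppose that $y\ge4$. Then $P(y)\ge\frac5{16}y^3$ and $0<P(ky)\le(ky)^3$. Dropping the terms with odd $k\ge3$, we get
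$$-\frac{h'''(x)}{y^3e^{-y}}\ge\frac58-16e^{-4}-2\sum_{k\ge4}k^4e^{-4(k-1)}>0.$$
So $h''$ is strictly decreasing on $[0,\infty)$. It tends to 0 at infinity and is therefore positive. ∎

For $\delta>0$ put
$$d_\delta(x)=h(x+\delta)+h(x-\delta)-2h(x).$$

**Corollary 1.** *The function $d_\delta$ is strictly decreasing on $[0,\infty)$. Moreover, $h(x-\delta)-h(x+\delta)<\delta/2$ for $x>0$.*

**Proof.** For $x>0$ we have $d_\delta'(x)=\int_0^\delta\big(h''(x+u)-h''(x-u)\big)\,du<0$, since $|x-u|<x+u$. The function $h(x-\delta)-h(x+\delta)$ equals $\delta/2$ at $x=0$ by (1), and it is strictly decreasing because $h''>0$. ∎

**Example 1.** The mechanism is already visible for the root lattice $D_n$, $n\ge3$. Its isometry group is irreducible, so $N=2^{-1/n}D_n$ is stable. Put
$$r(t)=\frac{\sum_{m\in\mathbf Z}(-1)^me^{-\pi tm^2}}{\theta(t)}=\prod_{j\ge1}\left(\frac{1-e^{-\pi t(2j-1)}}{1+e^{-\pi t(2j-1)}}\right)^2.$$
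This is an increasing function with values in $(0,1)$, and $\theta_{D_n}=\frac12\theta^n(1+r^n)$. Let $L=N\oplus N^*$ and $\delta=2\log2/n$. For fixed $x$, formula (1) shows that $\log\Xi_L(e^x)$ differs from $\log2-nd_\delta(x)$ by an exponentially small amount. Hence
$$\log\Xi_L(e^x)=\log2-\frac{4\log^22}{n}\,h''(x)+O(n^{-3}).$$
Thus for each fixed $t\ne1$ we have $\Xi_L(t)>\Xi_L(1)$ when $n$ is large. These lattices still have bounded minimum. In the next two sections we remove the short vectors while keeping stability.

## 4. Counting Sublattices

For a rational subspace $V\subset\mathbf R^n$, put $H(V)=\operatorname{covol}(V\cap\mathbf Z^n)\ge1$. Schmidt [Sc] counted the subspaces of bounded height asymptotically for fixed $n$. We need an upper bound that is uniform in $n$.

**Proposition 2.** *There is an absolute constant $C$ such that, for $0<k<n$ and $H>0$, at most $C^nH^{n+1}$ rational subspaces $V\subset\mathbf R^n$ of dimension $k$ satisfy $H(V)\le H$.*

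**Proof.** For $m\ge k$ put $S_m(s)=\sum_X\det(X^TX)^{-s/2}$. Here $X$ runs over the integral $m\times k$ matrices whose first $k$ rows are independent, taken modulo $\mathrm{GL}_k(\mathbf Z)$. By Hermite normal form,
$$S_k(k+1)=\zeta(2)\cdots\zeta(k+1)<3.$$

Let $G=X^TX$. Appending a row $w\in\mathbf Z^k$ to $X$ multiplies $\det G$ by $1+wG^{-1}w^T$. The first $k$ rows of $X$ define an injective map $\mathbf Z^k\to\mathbf Z^k$. So Poisson summation gives
$$\sum_we^{-\pi t\,wG^{-1}w^T}=\sqrt{\det G}\;t^{-k/2}\sum_{v\in\mathbf Z^k}e^{-\pi|Xv|^2/t}\le\sqrt{\det G}\;t^{-k/2}\theta(1/t)^k=\sqrt{\det G}\;\theta(t)^k.$$
The function $(1+u)^{-s/2}$ is the Laplace transform of a positive function. Therefore
$$S_{m+1}(s)\le E_k(s)\,S_m(s-1),\qquad\text{where }E_k(s)=\sum_{w\in\mathbf Z^k}(1+|w|^2)^{-s/2}.$$
Iterating, we obtain $S_n(n+1)\le3E_k(k+2)^{n-k}$.

We now bound
$$E_k(k+2)=\frac1{\Gamma(k/2+1)}\int_0^\infty\big(\sqrt y\,\theta(y/\pi)\big)^ke^{-y}\,dy.$$
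For $y\ge y_0=1+\log2k$ we have $\theta(y/\pi)^k\le(1+3e^{-y})^k\le e$. Moreover, $\sqrt y\,\theta(y/\pi)=\sqrt\pi\,\theta(\pi/y)$ is increasing in $y$. Hence
$$E_k(k+2)\le e\left(1+\frac{y_0^{k/2}}{\Gamma(k/2+1)}\right),$$
which is bounded independently of $k$.

Every $V$ projects isomorphically onto one of at most $2^n$ coordinate subspaces. So $\sum_VH(V)^{-n-1}\le2^nS_n(n+1)\le C^n$, and the proposition follows. ∎

## 5. A Random Lattice

Imposing a random congruence is a standard way to remove short vectors; see [Lo] and [Kh]. We impose one on $\mathbf Z^n$ and another on its dual, with moduli of different sizes.

Fix $\delta>0$ and $\eta>0$. Choose $c_0>0$ so small that
$$\inf_{t>0}\big(\pi tc_0+\log\theta(t)\big)<\eta\qquad\text{and}\qquad\frac\delta2+\eta+\frac12\log(2\pi ec_0)<0.\tag{3}$$

**Proposition 3.** *There are stable lattices $N_n$ of rank $n$ such that $N_n$ and $N_n^*$ have minimum at least $(c_0e^{-\delta}-o(1))n$, and such that, uniformly for $x$ in compact sets,*
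$$\frac1nh_{N_n}(x)\to\max\Big(0,\ h(x-\delta)-\frac\delta2-\eta,\ -\frac x2\Big),$$
$$\frac1nh_{N_n^*}(x)\to\max\Big(0,\ h(x+\delta)-\eta,\ -\frac x2\Big).$$

**Proof.** Let $n$ be large. By Bertrand's postulate there are primes $p_1>p_2$ with
$$\log p_1=(\delta/2+\eta)n+O(1),\qquad\log p_2=\eta n+O(1).$$
Choose non-zero vectors $a\in\mathbf F_{p_1}^n$ and $b\in\mathbf F_{p_2}^n$ uniformly and independently. Let $A$ and $B$ be the sublattices of $\mathbf Z^n$ defined by $a\cdot v=0$ and $b\cdot v=0$ respectively. Then $B^*=\mathbf Z^n+\mathbf Z\,b/p_2$. Since $p_2$ is invertible modulo $p_1$, we may define
$$M=\{v\in B^*:a\cdot v=0\text{ in }\mathbf F_{p_1}\}.$$
This lattice has covolume $p_1/p_2$, and $M\cap\mathbf Z^n=A$. Localizing at $p_1$ and at $p_2$ shows that
$$M^*=\{v\in A^*:b\cdot v=0\text{ in }\mathbf F_{p_2}\}.$$
Let $\overline M=(p_2/p_1)^{1/n}M$, which has covolume 1.

*The theta function.* Fix $t>0$. Formula (1) and the inclusion $A^*\supset\mathbf Z^n$ give $\theta_A(t)\ge\theta(t)^n/p_1$. Formula (1) for $M$ gives $\theta_M(t)\ge t^{-n/2}p_2/p_1$. So
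$$\theta_M(t)\ge\max\Big(1,\ \frac{\theta(t)^n}{p_1},\ \frac{p_2}{p_1}t^{-n/2}\Big).\tag{4}$$

A vector of $B^*$ outside $p_1B^*$ lies in $M$ with probability at most $1/p_1$. Since $p_1B^*\subset(p_1/p_2)\mathbf Z^n$, we get
$$\mathbf E\,\theta_M(t)\le\theta(tp_1^2/p_2^2)^n+\frac1{p_1}\mathbf E\,\theta_{B^*}(t).$$
In the same way $\mathbf E\,\theta_B(1/t)\le\theta(p_2^2/t)^n+\theta(1/t)^n/p_2$. By (1) we have $\theta_{B^*}(t)=p_2t^{-n/2}\theta_B(1/t)$. Both $p_2$ and $p_1/p_2$ grow exponentially, so
$$\mathbf E\,\theta_M(t)\le(1+o(1))\Big(1+\frac{\theta(t)^n}{p_1}+\frac{p_2}{p_1}t^{-n/2}\Big).\tag{5}$$

Enumerate the positive rationals. By Markov's inequality, with probability at least $1-n^{-1/2}$ we have
$$\theta_M(t)\le n\,\mathbf E\,\theta_M(t)\quad\text{for the first }\lfloor\sqrt n\rfloor\text{ rationals }t.\tag{6}$$

*The minimum.* For every $t>0$, the number of $v\in\mathbf Z^n$ with $|v|^2\le R$ is at most $e^{\pi tR}\theta(t)^n$. By the first condition in (3), there are $o(p_2)$ such vectors for $R=c_0n$. Each non-zero one lies in $A\cup B$ with probability at most $2/p_2$.

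Now let $p$ be either prime. Take $R=c_0np^2$ and $t=1/(2\pi c_0p^2)$. This shows that at most $(1+o(1))p^n(2\pi ec_0)^{n/2}$ vectors of $p^{-1}\mathbf Z^n$ have squared length at most $c_0n$. A non-integral one lies in the corresponding lattice $A^*$ or $B^*$ with probability at most $p^{1-n}$. By the second condition in (3), the expected number of those that do tends to 0.

Hence, with probability $1-o(1)$, both $M$ and $M^*$ have minimum greater than $c_0n$.

*The sublattices.* Let $V$ be a rational subspace of dimension $k$, with $0<k<n$. Put $\alpha=1$ if $a$ vanishes on $V\cap\mathbf Z^n$, and $\alpha=0$ otherwise. Put $\beta=1$ if $b$ lies in the reduction of $V\cap\mathbf Z^n$ modulo $p_2$, and $\beta=0$ otherwise. The events $\alpha=1$ and $\beta=1$ are independent, with probabilities at most $p_1^{-k}$ and $p_2^{k-n}$. We have
$$\operatorname{covol}(M\cap V)=H(V)\,p_1^{1-\alpha}p_2^{-\beta}.$$

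Put $T=(p_1/p_2)^{k/n}$ and let $K\ge1$. Call $V$ bad if $\operatorname{covol}(M\cap V)<T/K$. If $\alpha=0$, then $V$ is not bad, since $p_1/p_2\ge T$. By Proposition 2, the expected number of bad subspaces of dimension $k$ is at most
$$C^n\Big(\frac TK\Big)^{n+1}p_1^{-k}+C^n\Big(\frac{p_2T}K\Big)^{n+1}p_1^{-k}p_2^{k-n}\le\frac{2C^np_1}{K^{n+1}}.$$
Here we used $(p_2T)^n=p_1^kp_2^{n-k}$ and $p_2T\le p_1$. Choose the constant $K$ larger than $2Ce^{\delta/2+\eta}$. Then with probability $1-o(1)$ there is no bad subspace of any dimension. This means that all sublattices of $\overline M$ have covolume at least $1/K$. By (2) the same holds for $\overline M^*$.

*Conclusion.* For each large $n$, fix $a$ and $b$ for which (6) and the last two conclusions hold. By (4), (5) and (6),
$$\frac1nh_M(x)\to\max\Big(0,\ h(x)-\frac\delta2-\eta,\ -\frac{x+\delta}2\Big)\tag{7}$$
on a dense set of $x$. The functions are monotone and the limit is continuous, so the convergence is uniform on compact sets.

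The minima of $\overline M$ and $\overline M^*$ are at least $m=(c_0e^{-\delta}-o(1))n$. By Minkowski's theorem, a sublattice of rank $k$ of either lattice has covolume at least $(m/k)^{k/2}$. This is at least 1 when $k\le m$. When $k>m$, the covolume is at least $1/K$. Apply this to the first step of the canonical filtration of $\overline M$, and to the dual of its last quotient. It follows that all its slopes satisfy
$$|\mu_i|\le(\log K)/m=O(1/n).$$

Split $\mathbf R^n$ orthogonally according to this filtration and multiply the $i$-th summand by $e^{-\mu_i}$. Let $N_n$ be the image of $\overline M$. It has a filtration with stable quotients, so it is stable. All lengths have changed by a factor $1+O(1/n)$, so the bounds for the minima persist. The first limit follows from (7) with $x$ replaced by $x-\delta$. The second follows from the first by (1). ∎

## 6. The Maximum of the Secrecy Function

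**Theorem 1.** *Let $\tau>1$. There is a constant $c>0$ and, for every large $n$, a stable isodual lattice $L_n$ of rank $2n$ with the following properties.*

1. *The minimum of $L_n$ is at least $cn$.*
2. *We have $\Xi_{L_n}(\tau)\ge e^{cn}\,\Xi_{L_n}(1)$.*
3. *The function $\Xi_{L_n}$ attains its maximum, and all points of $[1,\infty)$ where it does so tend to $\tau$ as $n\to\infty$.*

**Proof.** Put $x_0=\log\tau$. Choose $\delta>0$ so small that
$$\eta=h(x_0-\delta)-\delta/2$$
is positive. Let $N_n$ be as in Proposition 3 and put $L_n=N_n\oplus N_n^*$. This lattice is stable and isodual, and it has the first property.

For $x\ge0$, the function $\frac1n\log\Xi_{L_n}(e^x)$ tends to
$$\varphi(x)=2h(x)-\max\big(0,\ h(x-\delta)-\delta/2-\eta\big)-\max\big(0,\ h(x+\delta)-\eta\big).$$
The convergence is uniform on all of $[0,\infty)$. Indeed, the functions $\frac1nh_{L_n}$ are non-negative and decreasing, and their limit vanishes for large $x$.

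The first maximum is positive exactly when $x<x_0$. By Corollary 1 we have $h(x_0+\delta)>\eta$. So the second maximum is positive exactly when $x<x_1$, for some $x_1>x_0$. Therefore
$$\varphi(x)=\begin{cases}\delta/2+2\eta-d_\delta(x),&0\le x\le x_0,\\ 2h(x)-h(x+\delta)+\eta,&x_0\le x\le x_1,\\ 2h(x),&x\ge x_1.\end{cases}$$

On the first interval $\varphi$ is strictly increasing, by Corollary 1. On the other two it is strictly decreasing, because $h'(x)<h'(x+\delta)<0$. Thus $\varphi$ has a unique maximum on $[0,\infty)$, at $x_0$, and $\varphi(x_0)>\varphi(0)$. The second and third properties follow by uniform convergence. ∎

**Example 2.** Take $\tau=1.05$ and $\delta=0.01$. Then $0.066<\eta<0.083$. The conditions (3) hold with $c_0=0.0104$; for the first one take $\pi t=5$. For large $n$ the minimum of $L_n$ is therefore at least $1/200$ of its rank.

## 7. The 2-modular Case

An integral lattice $L$ is *2-modular* if it is isometric to $\sqrt2\,L^*$. For such a lattice, stability and the secrecy function refer to the rescaling $2^{-1/4}L$, which has covolume 1.

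**Theorem 2.** *There is a constant $c>0$ and, for every large $k$, a stable 2-modular lattice of rank $8k$ whose secrecy function satisfies $\Xi(1.03)\ge e^{ck}\,\Xi(1)$.*

**Proof.** Let $F$ be the field with $2^k$ elements. It has a basis over $\mathbf F_2$ that is orthonormal for the trace form [SL]. We use this basis to identify $F^4$ with $\mathbf F_2^{4k}$.

Let $E\subset F^4$ be the subspace where the four coordinates add up to 0. Consider the lines $W=F\cdot(\alpha_1,\dots,\alpha_4)$ in $E$ with all $\alpha_i\ne0$. There are $4^k-3\cdot2^k+3$ of them, and any two meet only in 0. Each is a self-orthogonal binary code of dimension $k$, because
$$\sum_i\operatorname{Tr}(\alpha_i^2uv)=\operatorname{Tr}\Big(\big(\textstyle\sum_i\alpha_i\big)^2uv\Big)=0.$$

Write $|w|$ for the Hamming weight. We have $\sum_{w\in E}\rho^{|w|}=(1+6\rho^2+\rho^4)^k$. For $\rho=2/3$ this equals $(313/81)^k$, and $313/81<4$. Hence one of the lines $W$ satisfies
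$$\sum_{0\ne w\in W}(2/3)^{|w|}=o(1).\tag{8}$$

Put $M=\{v\in\mathbf Z^{4k}:v\bmod2\in W^\perp\}$. It has covolume $2^k$, and $M^*=\mathbf Z^{4k}+\frac12W$. The lattice $\sqrt2\,M^*$ is integral because $W$ is self-orthogonal. So $L=M\oplus\sqrt2\,M^*$ is 2-modular. Its rescaling is $N\oplus N^*$, where $N=2^{-1/4}M$.

We check that $N$ is stable. Sign changes of the coordinates preserve $M$, so the steps of its canonical filtration span coordinate subspaces. For a set $I$ of coordinates, $M\cap\mathbf R^I$ has covolume $2^j$, where $j$ is the dimension of the projection of $W$ to $\mathbf F_2^I$. The code $W$ projects isomorphically onto each of the four blocks of $k$ coordinates. One of these blocks contains at least a quarter of $I$, so $j\ge|I|/4$. The first slope of $N$ is therefore non-negative. Since $N$ has covolume 1, it is stable.

With $r$ as in Example 1, orthogonality of characters gives
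$$\theta_M(t)=2^{-k}\theta(t)^{4k}\sum_{w\in W}r(t)^{|w|}.$$
At $t=1.03/\sqrt2$ we have $e^{-\pi t}=0.1014\ldots$, so that $r(t)<2/3$. Put $\delta=\frac12\log2$. Since $r$ is increasing, (8) and (1) show that for $|x|\le\log1.03$
$$h_N(x)=4k\,h(x-\delta)-k\log2+o(1),\qquad h_{N^*}(x)=4k\,h(x+\delta)+o(1).$$
Hence $\log\Xi(e^x)=k\log2-4k\,d_\delta(x)+o(1)$ in this range. The theorem now follows from Corollary 1. ∎

## 8. Some Remarks on Unimodular Lattices

Near the symmetry point, the theta function of each of our lattices behaves, up to a factor independent of $t$, like that of $\lambda\mathbf Z^n\oplus\lambda^{-1}\mathbf Z^n$ with $\lambda\ne1$. The congruences make the lattice stable, and in Theorem 1 they also remove its short vectors. They do not change the fact that the discrete Gaussian has different variances on the two summands.

This cannot happen when $L=L^*$. Differentiating the Poisson formula with respect to the quadratic form shows that the discrete Gaussian on such a lattice has covariance exactly $I/4\pi$ at $t=1$. So our construction says nothing against the conjecture of [BS] for integral unimodular lattices. It does show that a proof of that conjecture must use more than the functional equation of the theta function, stability, and a minimum proportional to the rank.

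## References

[BS] J.-C. Belfiore, P. Solé: Unimodular lattices for the Gaussian wiretap channel. *Proc. IEEE Information Theory Workshop*, Dublin, 2010.

[BL] M. F. Bollauf, H.-Y. Lin: Generalized theta series of a lattice. Preprint, 2025.

[BLY] M. F. Bollauf, H.-Y. Lin, Ø. Ytrehus: Formally unimodular packings for the Gaussian wiretap channel. *IEEE Trans. Inform. Theory* **69** (2023).

[EH] A.-M. Ernvall-Hytönen: On a conjecture by Belfiore and Solé on some lattices. *IEEE Trans. Inform. Theory* **58** (2012).

[ES] A.-M. Ernvall-Hytönen, B. A. Sethuraman: Counterexample to the generalized Belfiore–Solé secrecy function conjecture for $\ell$-modular lattices. *IEEE Trans. Inform. Theory* **62** (2016).

[FS] M. Faulhuber, S. Steinerberger: Optimal Gabor frame bounds for separable lattices and estimates for Jacobi theta functions. *J. Math. Anal. Appl.* **445** (2017).

[GS] G. van der Geer, R. Schoof: Effectivity of Arakelov divisors and the theta divisor of a number field. *Selecta Math.* **6** (2000).

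[Gr] D. R. Grayson: Reduction theory using semistability. *Comment. Math. Helv.* **59** (1984).

[Kh] S. Khot: Hardness of approximating the shortest vector problem in lattices. *J. ACM* **52** (2005).

[Ko] S. D. Kominers: A sharp reverse Minkowski inequality for the Gaussian mass of integral unimodular lattices through rank 32. arXiv:2606.01347.

[LRR] B. Letwin, V. Reis, T. Rothvoss: Strongly log-concave measures and lattices. arXiv:2610.29238.

[Lo] H.-A. Loeliger: Averaging bounds for lattices and linear codes. *IEEE Trans. Inform. Theory* **43** (1997).

[OSB] F. Oggier, P. Solé, J.-C. Belfiore: Lattice codes for the wiretap Gaussian channel: construction and analysis. *IEEE Trans. Inform. Theory* **62** (2016).

[RS] O. Regev, N. Stephens-Davidowitz: A reverse Minkowski theorem. *Ann. of Math.* **199** (2024).

[Sc] W. M. Schmidt: Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height. *Duke Math. J.* **35** (1968).

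[SL] G. Seroussi, A. Lempel: Factorization of symmetric matrices and trace-orthogonal bases in finite fields. *SIAM J. Comput.* **9** (1980).

[SDS] M. Shi, X. Dai, P. Solé: Gaussian mass inequalities for lattices. arXiv:2611.19749.

[St] U. Stuhler: Eine Bemerkung zur Reduktionstheorie quadratischer Formen. *Arch. Math.* **27** (1976).
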